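\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bdy}{\partial(G,\bbp)}
\newcommand{\cH}{\check{H}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\hd}{\hat{d}}
\newcommand{\hB}{\hat{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Dimensions of relatively hyperbolic groups]{Bowditch boundaries and dimensions of relatively hyperbolic groups}
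\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that the Bowditch boundary of a torsion-free relatively hyperbolic pair $(G,\bbp)$ has dimension $\cd(G,\bbp)-1$. This was conjectured by Manning and Wang for pairs of type $F$. More generally, we compute the \v{C}ech cohomology and the dimension of $\bdy$ from the cohomology of the pair, allowing torsion and arbitrary finitely generated peripheral subgroups.

We also extend the Buyalo--Lebedeva formula from hyperbolic groups to relatively hyperbolic groups. If $p$ is the largest asymptotic dimension of a peripheral subgroup, then $\asdim G=\max\{\dim\bdy+1,\,p\}$, unless $p=\dim\bdy$. In that case $\asdim G$ is $p$ or $p+1$, and both values occur.
\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}

The dimension of the Gromov boundary of a hyperbolic group $G$ can be read from $G$ in two ways. Bestvina and Mess \cite{BM91} showed that $\dim\partial G+1$ is the top degree in which $H^*(G;\bbz G)$ is non-zero, which is the cohomological dimension $\cd G$ when $G$ is torsion-free. Buyalo and Lebedeva \cite{BL08} showed that it is also the asymptotic dimension $\asdim G$. When $G$ is hyperbolic relative to a family $\bbp$ of subgroups, the Bowditch boundary $\bdy$ \cite{Bow12} takes the place of $\partial G$, and its dimension appears as a hypothesis in classification results. For example, Haulmark \cite{Hau19} proved that a $1$-dimensional Bowditch boundary is a circle, a Sierpinski carpet, or a Menger curve, under conditions on the splittings of $G$ and on the peripheral subgroups. It is therefore natural to ask for relative versions of both formulas.

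Throughout this paper a \emph{relatively hyperbolic pair} $(G,\bbp)$ consists of a finitely generated group $G$ which is hyperbolic relative to a non-empty finite family $\bbp$ of proper, finitely generated subgroups. Extending work of Kapovich on Kleinian groups \cite{Kap09}, Manning and Wang \cite{MW20} identified the \v{C}ech cohomology of $\bdy$ with the cohomology of the pair, provided that $G$ and the members of $\bbp$ have type $F_\infty$. They proved the equality $\dim\bdy=\cd(G,\bbp)-1$ for pairs of type $F$ satisfying $\cd G<\cd(G,\bbp)$, and conjectured that the last hypothesis can be dropped \cite[Theorem 5.1 and Conjecture 5.4]{MW20}. That hypothesis is a serious restriction. For instance, it fails for every closed aspherical manifold group and each of its peripheral structures. They also left open whether the equality could hold beyond type $F$. Our first result proves the conjecture, with no finiteness assumption. Below, $\rH^*$ is reduced \v{C}ech cohomology, $R$ is any non-zero ring with unit, and $\dim_R$ is cohomological dimension over $R$.

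\begin{theorem}[Dimension Theorem]
\label{thm:dimension}
Let $(G,\bbp)$ be a relatively hyperbolic pair. Then
\begin{align*}
\dim_R\bdy&=\max\{\,k \mid \rH^k(\bdy;R)\neq0\,\}\\
&=\max\{\,k \mid H^{k+1}(G,\bbp;RG)\neq0\,\}.
\end{align*}
For $R=\bbz$ this number is the covering dimension of $\bdy$. If $G$ is torsion-free, then $\dim\bdy=\cd(G,\bbp)-1$.
\end{theorem}

In particular, for torsion-free groups the boundary is $1$-dimensional, as required in Haulmark's classification, exactly when $\cd(G,\bbp)=2$. The second equality in Theorem \ref{thm:dimension} comes from the following result, which answers Question 1.2 of \cite{MW20}.

\begin{theorem}
\label{thm:cohomology}
For every relatively hyperbolic pair $(G,\bbp)$ and every $k\geq0$ there is an isomorphism of $RG$-modules $H^{k+1}(G,\bbp;RG)\cong\rH^k(\bdy;R)$.
\end{theorem}

We turn to asymptotic dimension. Osin \cite{Osi05} proved that $\asdim G$ is finite if every peripheral subgroup has finite asymptotic dimension. Mackay and Sisto \cite{MS13} embedded $G$ in a product of a hyperbolic space and a space assembled from the peripheral subgroups. This leads to upper bounds in which the two contributions are added. Their work also gives $\dim\bdy\leq\max\{\asdim G,\,p_\ell+1\}$, where $p_\ell$ is the largest linearly controlled asymptotic dimension of a peripheral subgroup. For free products, on the other hand, the correct answer is a maximum and not a sum \cite{Dra08}. We show that this is so for all relatively hyperbolic groups.

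\begin{theorem}[Asymptotic Dimension Theorem]
\label{thm:asdim}
Let $(G,\bbp)$ be a relatively hyperbolic pair. Set $n=\dim\bdy$ and $p=\max_{P\in\bbp}\asdim P$. Then one of the following holds:
\begin{enumerate}
\item $p<n$ and $\asdim G=n+1$;
\item $p>n$ and $\asdim G=p$;
\item $p=n$ and $\asdim G\in\{n,n+1\}$.
\end{enumerate}
\end{theorem}

Both values occur in case (3). A once-punctured torus group relative to its cusp subgroup has $p=n=1$ and asymptotic dimension $1$. A closed hyperbolic surface group relative to a maximal cyclic subgroup has $p=n=1$ and asymptotic dimension $2$. Thus Theorem \ref{thm:asdim} is everything that can be said about $\asdim G$ in terms of $n$ and $p$ in that case. Combining it with Theorem \ref{thm:dimension} removes the boundary from the statement.

\begin{corollary}
\label{cor:cd}
Let $(G,\bbp)$ and $p$ be as in Theorem \ref{thm:asdim}, with $G$ torsion-free. Then $\asdim G\leq\max\{\cd(G,\bbp),\,p\}$. If in addition every $P\in\bbp$ has type $FP$ and $p<\cd G$, then $\asdim G=\cd G$.
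\end{corollary}

\subsection{Method of proof}
\label{subsec:method}

Our starting point is the strategy by which Haulmark \cite{Hau19} studies local cut points of $\bdy$. He treats conical limit points and parabolic points separately. At a conical limit point he uses the group to move the configuration into one of finitely many standard positions, by a lemma going back to Bowditch \cite{Bow98} and Guralnik \cite{Gur05}. At a parabolic point he uses the cocompactness of the stabilizer on the complement of that point. We apply this strategy to dimension in place of local separation.

For Theorem \ref{thm:dimension} we work with the Rips complex of the cusped space, relative to its horoballs. This pair is cocompact whatever the peripheral subgroups are. Other relative Rips complexes appear in \cite{Dah03,MP19}, and Patil \cite{Pat25} used one to prove that $\cd(G,\bbp)$ is finite for torsion-free $G$. If the boundary has no cohomology in high degrees, then cocompactness gives primitives of controlled support, as in \cite{BM91} and \cite{GO07}. The control is lost inside horoballs, so it only shows that local cohomology vanishes at the non-parabolic points. The remaining points form a countable set, which cannot carry a top-dimensional class.

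For Theorem \ref{thm:asdim} we exhaust the cusped space by quasiconvex sets which contain every horoball that they meet. The frontier of such a set lies in finitely many $G$-orbits of vertices. Hence the view of the boundary from the frontier is always one of finitely many standard views, whether we are looking towards a conical limit point or out of a cusp. We merge the resulting covers by the method of Buyalo and Lebedeva \cite{BL08}, and obtain walls in $G$ which are at most $n$-dimensional at a prescribed scale. This is Lemma \ref{lem:key}. We then use a fixed-scale form of Dranishnikov's partition theorem \cite{Dra08} twice, first to bound the dimension of the regions between the walls and then to reassemble $G$. The lower bound for $\asdim G$ comes from Theorem \ref{thm:dimension}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Relatively hyperbolic groups and their boundaries}
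\label{subsec:relhyp}

Fix a finite generating set of $G$ containing generators for each $P\in\bbp$. The \emph{cusped space} $X$ of Groves and Manning \cite{GM08} is obtained from the Cayley graph as follows. For each coset $gP$ with $P\in\bbp$, each $x\in gP$, and each integer $k\geq1$, add a vertex of \emph{depth} $k$ over $x$. Join it to the vertex of depth $k-1$ over $x$, where $x$ itself has depth $0$. Also join two vertices of depth $k$ over $gP$ if the underlying elements are at distance at most $2^k$ in the word metric of the coset. The graph $X$ is locally finite, and $G$ acts freely on its vertex set $V$, with finitely many orbits at each depth. Relative hyperbolicity means that $X$ is Gromov hyperbolic, and $\bdy$ is its Gromov boundary. We write $M=\bdy$.

Let $d$ be the metric on $V$, let $N_r$ denote closed $r$-neighborhoods, and let $(x|y)_a$ be the Gromov product. Fix an integer $\delta\geq1$ such that geodesic triangles are $\delta$-slim, with distances measured between vertices, and such that
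\begin{equation}
\label{eq:four}
d(x,z)+d(y,a)\leq\max\{d(x,y)+d(z,a),\ d(y,z)+d(x,a)\}+2\delta
\end{equation}
for all vertices. Equivalently, $(x|z)_a\geq\min\{(x|y)_a,(y|z)_a\}-\delta$. The space $\overline{X}=V\cup M$ is compact and metrizable. Two sequences of vertices leaving every finite set become close in $\overline X$ exactly when their Gromov products tend to infinity. The \emph{limit set} of $E\subseteq V$ is $\Lambda E=\overline{E}\cap M$.

By \cite[Lemma 3.26]{GM08} there is $\lambda\geq1$ such that the vertices of depth at least $\lambda$ over any peripheral coset span a convex subgraph. These subgraphs will be called \emph{horoballs}. They are pairwise disjoint, and each has a single limit point, called a \emph{parabolic point}. There are countably many parabolic points, and there are at least two. A vertex is \emph{thick} if its depth is at most $\lambda$. There are finitely many orbits of thick vertices. A path of length $\ell$ and depth at most $D$ in a horoball can be replaced by a deeper path of length $O(D+\log\ell)$. So a geodesic of bounded depth in a horoball has bounded length.

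\begin{lemma}
\label{lem:null}
Let $E\subseteq V$, and let $E'$ be the union of $N_r(E)$ and all horoballs meeting $N_r(E)$. Then every point of $\Lambda E'\setminus\Lambda E$ is parabolic.
\end{lemma}

\begin{proof}
We have $\Lambda N_r(E)=\Lambda E$. Suppose that $w_i\to\xi$, where $w_i$ lies in a horoball $B_i$ containing a vertex $v_i\in N_r(E)$. If infinitely many $B_i$ coincide, then $\xi$ is parabolic. Otherwise $d(1,B_i)\to\infty$. By convexity $(v_i|w_i)_1\to\infty$, so $v_i\to\xi$ and $\xi\in\Lambda E$.
\end{proof}

For a non-empty set $Z\subseteq V$, let $\pi\colon V\to Z$ be any choice of nearest point projection. The following is standard \cite[Chapter 10]{CDP90}.

\begin{lemma}
\label{lem:proj}
There is an integer $C\geq1$ such that for every $4\delta$-quasiconvex set $Z$, if $d(\pi x,\pi y)>C$ then
\[d(x,y)\geq d(x,Z)+d(\pi x,\pi y)+d(y,Z)-C.\]
In that case $d(x,y)>d(x,Z)+d(y,Z)$ and $(x|y)_{\pi x}\leq C/2$. In all cases $d(\pi x,\pi y)\leq d(x,y)+C$.
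\end{lemma}

We keep this constant $C$ for the rest of the paper. Let $N$ be the largest number of thick vertices within distance $C$ of a thick vertex.

\subsection{Cohomology and dimension}
\label{subsec:cohom}

Let $\Delta$ be the kernel of the augmentation $\bigoplus_{P\in\bbp}\bbz[G/P]\to\bbz$. Following Bieri and Eckmann \cite{BE78}, one sets $H^k(G,\bbp;A)=\Ext^{k-1}_{\bbz G}(\Delta,A)$. The number $\cd(G,\bbp)$ is the supremum of the degrees in which this is non-zero for some module $A$.

For a compact metrizable space $M$, the number $\dim_RM$ is the supremum of those $k$ for which $H^k_c(U;R)\neq0$ for some open $U\subseteq M$. Here $H^*_c$ is \v{C}ech cohomology with compact supports, so $H^k_c(M\setminus A;R)=\cH^k(M,A;R)$ for closed $A$. We use the following facts, for which see \cite{Dra01}. One has $\dim_RM\leq\dim M$. If $\dim_RM=0$, then $M$ is totally disconnected. If $\dim M<\infty$, then $\dim M=\dim_\bbz M$. For simplicial complexes, $H^*_c$ denotes the cohomology of finitely supported cochains. We write $\partial^*$ for the coboundary and usually omit $R$.

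\subsection{Asymptotic dimension}
\label{subsec:asdim}

All metric spaces in this subsection are subsets of $(V,d)$. The restriction of $d$ to $G$ is proper and left-invariant, so it may be used in place of a word metric to compute asymptotic dimension.

A family of sets is \emph{$r$-disjoint} if points of distinct members are more than $r$ apart. An \emph{$(m,r,s)$-cover} of $Y$ is a cover by $m+1$ families, each $r$-disjoint, whose members have diameter at most $s$. We have $\asdim Y\leq m$ if for every $r$ there is an $(m,r,s)$-cover for some $s$. This holds \emph{uniformly} for a collection of spaces if $s$ can be chosen to depend only on $r$. The \emph{$r$-components} of $Y$ are the classes of points that can be joined by chains in $Y$ with steps of length at most $r$.

Suppose that $\cU$ and $\cV$ are $r$-disjoint families, and that no member of $\cU$ is within distance $r$ of two members of $\cV$. To \emph{absorb} $\cU$ into $\cV$ means to enlarge each member of $\cV$ by all members of $\cU$ within distance $r$ of it, and to keep the other members of $\cU$ unchanged. The result is an $r$-disjoint family with the same union.

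The next lemma is a fixed-scale version of the partition theorem in \cite{Dra08}. Its first step is the Kolmogorov--Ostrand trick \cite{Ost65}.

\begin{lemma}
\label{lem:glue}
Let $m,r\geq1$ and $r'=(2m+3)r$. Suppose that $Y_0\subseteq Y$ has an $(m-1,r',s)$-cover, and that every $r'$-component of $Y\setminus Y_0$ has an $(m,s+4r,t)$-cover. Then $Y$ has an $(m,r,t+2s+6r)$-cover.
\end{lemma}

\begin{proof}
Let $\cU_1,\dots,\cU_m$ be the families covering $Y_0$. For $1\leq j\leq m$ let $\cW_j$ consist of the sets $N_r(U)\cap Y_0$ with $U\in\cU_j$. Let $\cW_0$ consist of the sets obtained from each $U\in\cU_j$, for each $j$, by deleting all members of all $\cW_i$ with $i\neq0,j$. The families $\cW_0,\dots,\cW_m$ are $r$-disjoint, their members have diameter at most $s+2r$, and every point of $Y_0$ is covered by at least two of them.

Set $u(y)=d(y,Y\setminus Y_0)$. Delete from the members of $\cW_j$ all points with $jr<u\leq(j+1)r$. Each point is deleted from at most one family, so $Y_0$ is still covered. Split what is left of each $W\in\cW_j$ into an outer part, on which $u>(j+1)r$, and inner parts $W\cap N_{jr}(Y')$, one for each $r'$-component $Y'$ of $Y\setminus Y_0$.

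For each $Y'$, absorb the corresponding inner parts of $\cW_j$ into the $j$th family of the given cover of $Y'$. This is possible because that family is $(s+4r)$-disjoint. The resulting sets have diameter at most $t+2s+6r$ and lie in $N_{jr}(Y')$. These neighborhoods are more than $r$ from one another and from the outer parts. So the resulting sets, together with the outer parts, form the $j$th family of the required cover.
\end{proof}

\section{Saturated sets}
\label{sec:saturated}

A non-empty set $Z\subseteq V$ is \emph{saturated} if it is $4\delta$-quasiconvex and contains every horoball that it meets. In this section we construct an exhaustion of $V$ by saturated sets and collect the properties that we need.

Let $\hd\leq d$ be the graph metric on $V$ obtained by adding an edge between any two vertices of the same horoball. A \emph{relative ball} is a closed ball $\hB(a,J)$ of this metric centered at a thick vertex $a$.

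\begin{lemma}
\label{lem:balls}
The limit set of a relative ball consists of parabolic points. For fixed $J$, the sets $G\cap\hB(a,J)$ have asymptotic dimension at most $p=\max_{P\in\bbp}\asdim P$, uniformly in $a$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:null} by induction on the radius. For the second, add all peripheral subgroups to the generating set of $G$. Then $G\cap\hB(a,J)$ lies in a translate of the ball of radius $J$ in the resulting word metric. Osin \cite{Osi05} proved that such a ball, with the metric induced from a proper word metric on $G$, has asymptotic dimension at most $p$.
\end{proof}

\begin{lemma}
\label{lem:satproj}
There is a constant $C'$ such that if $Z$ is saturated and $x\notin Z$, then $\pi x$ is thick and $\hd(x,\pi x)\leq C'\hd(x,Z)$.
\end{lemma}

\begin{proof}
The vertex $\pi x$ has a neighbor outside $Z$. All neighbors of a vertex which is not thick lie in its own horoball, so $\pi x$ is thick.

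We claim that a horoball $B$ disjoint from $Z$ has projection of uniformly bounded diameter. Let $u,v\in B$ with $d(\pi u,\pi v)>C$. By Lemma \ref{lem:proj} the geodesic $[u,v]\subseteq B$ passes uniformly close to $\pi u$ and to $\pi v$. By quasiconvexity the subsegment between these two places is uniformly close to $Z$. Since $Z$ misses $B$, this subsegment has bounded depth, and hence bounded length. The claim follows.

Now take a shortest $\hd$-path from $x$ to $Z$, ending at $z$. Each of its edges is an edge of $X$ or lies in a horoball disjoint from $Z$. So each edge moves the projection a bounded distance, and $d(\pi x,z)$ is at most a constant times $\hd(x,Z)$.
\end{proof}

Set $Z_0=\{1\}$, and let $Z_{k+1}$ be the union of $N_{4\delta}(Z_k)$ and all horoballs meeting it. By construction
\begin{equation}
\label{eq:layers}
N_j(Z_k)\subseteq Z_{k+j}\subseteq\{\,x\mid \hd(x,Z_k)\leq(4\delta+1)j\,\}.
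\end{equation}

\begin{lemma}
\label{lem:exhaust}
If $Z$ is $4\delta$-quasiconvex and $H\geq4\delta$, then $N_H(Z)$ is $2\delta$-quasiconvex. Every $Z_k$ is saturated.
\end{lemma}

\begin{proof}
Geodesic quadrilaterals are $2\delta$-slim. For $x,y\in N_H(Z)$, the geodesics $[x,\pi x]$, $[\pi x,\pi y]$, and $[\pi y,y]$ lie in $N_H(Z)$, which gives the first statement. Adding to a $2\delta$-quasiconvex set some convex sets that meet it gives a $4\delta$-quasiconvex set, again by slim quadrilaterals. Since horoballs are disjoint, the second statement follows by induction.
\end{proof}

Finite dimensionality of Bowditch boundaries is due to Dahmani \cite{Dah03}. We include a short proof which covers our setting.

\begin{lemma}
\label{lem:finite}
We have $\dim M\leq N$.
\end{lemma}

\begin{proof}
Let $Z=Z_k$ with $k>C$. Each $\xi\in M\setminus\Lambda Z$ has a neighborhood in $\overline X$ whose vertices project to a set of diameter at most $C$. Otherwise Lemma \ref{lem:proj} would give $x_i,y_i\to\xi$ with $(x_i|y_i)_{\pi x_i}\leq C/2$, and then $\pi x_i\to\xi$.

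For $a\in\pi(V\setminus Z)$, let $U_a$ be the set of $\xi\in M$ having a neighborhood all of whose vertices $y$ satisfy $y\notin Z$ and $d(\pi y,a)\leq C$. These open sets cover $M\setminus\Lambda Z$, and no point lies in more than $N$ of them. If $y\notin Z$ then $d(1,\pi y)\geq k$, and Lemma \ref{lem:proj} applied to $y$ and $1$ gives $(y|\pi y)_1\geq k-C/2$. Hence the diameters of the $U_a$ tend to $0$ uniformly as $k\to\infty$.

The compact set $\Lambda Z$ is countable by Lemma \ref{lem:balls}, so it can be covered by disjoint open sets of arbitrarily small diameter. Thus $M$ has arbitrarily fine open covers of multiplicity at most $N+1$.
\end{proof}

\section{Cohomology of $\bdy$}
\label{sec:cohomology}

In this section we prove Theorem \ref{thm:cohomology}. The relation between the cohomology of a Rips complex and that of the boundary goes back to \cite{BM91} and \cite{Roe91}. We need a relative version for graphs of unbounded valence, so we give a direct proof.

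\subsection{Rips complexes}
\label{subsec:rips}

Let $Y$ be either $X$ or a horoball, and let $\overline Y$ be the union of its vertex set and its boundary $\partial Y$. Set $h=4\delta$. For a set $E$ of vertices, the simplices of the \emph{Rips complex} $K(E)$ are the finite subsets of $E$ of diameter at most $2h$.

Fix a base vertex $o$ of $Y$ and write $|v|=d(o,v)$. For each $v\neq o$ choose a \emph{parent}, which is a neighbor of $v$ closer to $o$. This defines a spanning tree and a notion of ancestor. A non-empty set $\tau$ of vertices is \emph{rooted} if it contains all ancestors of its elements.

We recall Rips' argument \cite[III.$\Gamma$.3.23]{BH99}. For $|v|>h$ let $v^-$ be the ancestor of $v$ at distance $h$. If $|u|\leq|v|$ and $d(u,v)\leq2h$, then \eqref{eq:four} gives $d(u,v^-)\leq h+2\delta\leq2h$. So if $v$ is a farthest vertex of a finite rooted set $\tau$ and $|v|>h$, then $v\mapsto v^-$ defines a simplicial retraction of $K(\tau)$ onto $K(\tau\setminus\{v\})$, contiguous to the identity. Repeating this leads to a single simplex, and we draw two conclusions. First, $K(\tau)$ is contractible for every rooted set $\tau$. Second, for $T\geq h$ let $q_T$ be the map which applies $v\mapsto v^-$ until $|v|\leq T$. Then $q_T$ is a simplicial map of $K(Y)$.

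\begin{proposition}
\label{prop:cech}
For every rooted set $\tau$ and every $k\geq0$ there is an isomorphism
\[\cH^k(\partial Y,\Lambda\tau)\cong H^{k+1}_c\big(K(Y),K(\tau)\big),\]
natural with respect to inclusions of rooted sets. There is also an isomorphism $\rH^k(\partial Y)\cong H^{k+1}_c(K(Y))$, natural with respect to automorphisms of $Y$.
\end{proposition}

\begin{proof}
Write $K=K(Y)$ and fix a metric on $\overline Y$. Let $S_\epsilon$ be the simplicial complex whose simplices are the finite subsets of $\overline Y$ that lie in an open $\epsilon$-ball centered on $\partial Y$. Set $Q_\epsilon=K\cup S_\epsilon$. Let $S_\epsilon[\tau]$ and $Q_\epsilon[\tau]$ be the full subcomplexes on the vertices lying in $\overline\tau=\tau\cup\Lambda\tau$. We take the direct limit, as $\epsilon\to0$, of the exact sequences
\[0\to C^*(Q_\epsilon,S_\epsilon\cup Q_\epsilon[\tau])\to C^*(Q_\epsilon,Q_\epsilon[\tau])\to C^*(S_\epsilon,S_\epsilon[\tau])\to0.\]

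For fixed $\epsilon$, all but finitely many simplices of $K$ lie in $S_\epsilon$. A fixed simplex of $K$ does not lie in $S_\epsilon$ once $\epsilon$ is small. So the limit of the left terms is $C_c^*(K,K(\tau))$.

For the right terms, move each vertex of $S_{\epsilon'}$ to a nearest point of $\Lambda\tau$ if it lies in $\overline\tau$, and to a nearest point of $\partial Y$ otherwise. By compactness the displacement tends to $0$ uniformly with $\epsilon'$. Given $\epsilon$, for small $\epsilon'$ this is a simplicial map of pairs into $(S_\epsilon,S_\epsilon[\tau])$ which is contiguous to the inclusion and fixes $\partial Y$. So the limiting cohomology does not change if we keep only the vertices in $\partial Y$. What remains are the Vietoris complexes of the covers of $(\partial Y,\Lambda\tau)$ by $\epsilon$-balls. Their limiting cohomology is the Alexander--\v{C}ech cohomology $\cH^*(\partial Y,\Lambda\tau)$; see \cite[Chapter 6]{Spa66}.

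It remains to show that the limit of the middle terms is acyclic. For each $\xi\in\partial Y$ choose a ray from $o$ in the spanning tree converging to $\xi$, and choose it inside $\tau$ if $\xi\in\Lambda\tau$. Such rays exist by local finiteness. Let $q_T(\xi)$ be the vertex of this ray at distance $T$ from $o$. Given $\epsilon$, take $T$ so large that the following hold:
\begin{itemize}
\item $q_T$ moves every point of $\overline Y$ by less than $\epsilon/2$;
\item $\sigma\cup q_T\sigma\in S_\epsilon$ for each simplex $\sigma$ of $K$ not contained in $N_T(o)$.
\end{itemize}
If $z,z'$ are vertices with $(z|z')_o\geq T$, then their images lie at distance between $T-h$ and $T$ from $o$, and
\[(q_Tz|q_Tz')_o\geq\min\{|q_Tz|,|q_Tz'|\}-2\delta.\]
Hence $d(q_Tz,q_Tz')\leq h+4\delta=2h$. The same estimate applies to nearby boundary points, using far vertices on the chosen rays. So for small $\epsilon'<\epsilon/2$ the map $q_T$ sends simplices of $S_{\epsilon'}$ to simplices of $K$. It is then a simplicial map
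\[(Q_{\epsilon'},Q_{\epsilon'}[\tau])\to(K,K(\tau)),\]
and as a map into $(Q_\epsilon,Q_\epsilon[\tau])$ it is contiguous to the inclusion. Both $K$ and $K(\tau)$ are contractible, so the inclusion induces zero on cohomology.

The connecting homomorphism is therefore the first isomorphism, and it is natural in $\tau$. If $\tau$ is replaced by the empty set, the same argument shows that the limit of the middle terms has the cohomology of a point. This gives the second isomorphism. It is natural because automorphisms of $Y$ are uniformly continuous on $\overline Y$.
\end{proof}

\subsection{The Rips complex relative to the horoballs}
\label{subsec:relrips}

From now on $K=K(V)$, and $\cB\subseteq K$ is the disjoint union of the complexes $K(B)$, as $B$ ranges over the horoballs. A simplex outside $\cB$ has all its vertices at depth at most $\lambda+2h$. So there are only finitely many $G$-orbits of such simplices.

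A horoball $B$ is convex and has one boundary point. Hence $K(B)$ is contractible, and Proposition \ref{prop:cech} gives
\begin{equation}
\label{eq:horo}
H^*_c(K(B))=0.
\end{equation}
The exact sequence of the pair $(K,\cB)$ and Proposition \ref{prop:cech} now give equivariant isomorphisms
\begin{equation}
\label{eq:relative}
H^{k+1}_c(K,\cB)\cong H^{k+1}_c(K)\cong\rH^k(M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
Let $F_*$ be the ordered simplicial chain complex of $(K,\cB)$ with integer coefficients. Each $F_j$ is a finitely generated free $\bbz G$-module. The complex $K$ is contractible, and the components of $\cB$ are contractible and indexed by the peripheral cosets. So the homology of $F_*$ is $\Delta$ in degree $1$ and zero otherwise. After splitting off the surjection $F_1\to F_0$, we have a projective resolution of $\Delta$ shifted by one degree. Thus $\Hom_G(F_*,RG)$ computes $H^*(G,\bbp;RG)$.

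Since the $F_j$ are finitely generated, $\Hom_G(F_*,RG)$ is the complex of finitely supported ordered cochains of $(K,\cB)$; see \cite[Lemma VIII.7.4]{Bro82}. The usual equivalence between ordered and oriented cochains preserves finiteness of supports. The theorem now follows from \eqref{eq:relative}.
\end{proof}

\section{Dimension theorem}
\label{sec:dimension}

We now prove Theorem \ref{thm:dimension}. Cochains in this section are oriented. We begin with a bound on the supports of primitives, obtained by a downward induction like the one in \cite{GO07}.

\begin{lemma}
\label{lem:primitive}
Suppose that $\rH^j(M)=0$ for all $j\geq k$. Then there is $\rho$ with the following property. Every cocycle $c\in C_c^{k+1}(K,\cB)$ equals $\partial^*e$ for some $e\in C^k_c(K,\cB)$ such that each simplex $\sigma$ in the support of $e$ satisfies $\diam(\sigma\cup\sigma')\leq\rho$ for some $\sigma'$ in the support of $c$.
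\end{lemma}

\begin{proof}
Write $C^j=C_c^j(K,\cB)$. By \eqref{eq:relative} this complex is exact in degrees $j\geq k+1$. Orient the simplices $\sigma$ outside $\cB$, and let $\sigma^*$ be the corresponding basis cochains. We construct $R$-linear maps $D\colon C^j\to C^{j-1}$ for $j\geq k+1$, with $\partial^*D+D\partial^*=\mathrm{id}$, such that the pairs $(\sigma,D\sigma^*)$ lie in finitely many $G$-orbits.

For large $j$ we have $C^j=0$. Suppose that $D$ is defined in degrees above $j$. For a $j$-simplex $\sigma$, the cochain $z_\sigma=\sigma^*-D\partial^*\sigma^*$ is a cocycle. There are finitely many orbits of simplices outside $\cB$. Each such simplex has finite stabilizer and is a face of finitely many others. So by the inductive hypothesis the pairs $(\sigma,z_\sigma)$ lie in finitely many orbits. Choose a primitive of $z_\sigma$ for one pair in each orbit, and define $D\sigma^*$ to be a suitable translate of one of these primitives. This completes the induction. Finally, take $e=Dc$.
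\end{proof}

\begin{proposition}
\label{prop:local}
Suppose that $\rH^j(M)=0$ for all $j\geq k$. Let $\xi\in M$ be a non-parabolic point, and let $U$ be an open neighborhood of $\xi$. Then there is an open set $W$ with $\xi\in W\subseteq U$ such that $H^k_c(W)\to H^k_c(U)$ is zero.
\end{proposition}

\begin{proof}
Enlarging a set of vertices by all their ancestors does not add a limit point $\xi$. Indeed, if $v_i\to\xi$ and $v_i$ is an ancestor of $w_i$, then $(v_i|w_i)_o=|v_i|\to\infty$, so $w_i\to\xi$.

Choose a neighborhood $O$ of $\xi$ in $\overline X$ with $o\notin O$ and $\overline O\cap M\subseteq U$. Let $\tau$ be the smallest rooted set containing $V\setminus O$. Then $\xi\in M\setminus\Lambda\tau\subseteq U$. Take $\rho$ from Lemma \ref{lem:primitive}, and let $\tau'$ be the smallest rooted set containing $N_\rho(\tau)$ and all horoballs that meet $N_\rho(\tau)$. Since $\xi$ is not parabolic, Lemma \ref{lem:null} shows that $W=M\setminus\Lambda\tau'$ contains $\xi$. By Proposition \ref{prop:cech} it suffices to show that
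\[H^{k+1}_c(K,K(\tau'))\to H^{k+1}_c(K,K(\tau))\]
is zero.

Let $c$ be a finitely supported cocycle vanishing on $K(\tau')$. It is non-zero on $K(B)$ for only finitely many horoballs $B$, and all of these are disjoint from $N_\rho(\tau)$. By \eqref{eq:horo}, on each of them $c$ is the coboundary of a finitely supported cochain. Let $b$ be the sum of these cochains, extended by zero. Then $b$ vanishes on $K(\tau)$, and $c'=c-\partial^*b$ vanishes on $\cB$. Moreover, every simplex in the support of $c'$ has a vertex outside $N_\rho(\tau)$. Lemma \ref{lem:primitive} therefore gives $c'=\partial^*e$ with $e$ vanishing on $K(\tau)$. Thus $c=\partial^*(b+e)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
Let $m=\dim_RM$, which is finite by Lemma \ref{lem:finite}. We have $\rH^j(M)=0$ for $j>m$, and we must show that $\rH^m(M)\neq0$. If $m=0$, this holds because $M$ is totally disconnected and has more than one point. So assume that $m\geq1$ and $\rH^m(M)=0$.

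Choose an open set $U$ and a non-zero class $\alpha\in H_c^m(U)$. By continuity of \v{C}ech cohomology and Zorn's lemma, there is a minimal relatively closed set $A\subseteq U$ such that $\alpha|_A\neq0$ in $H^m_c(A)$. A countable locally compact metrizable space is $0$-dimensional, so $A$ is uncountable. In particular $A$ contains a non-parabolic point $\xi$. Let $W$ be given by Proposition \ref{prop:local} with $k=m$.

By minimality $\alpha$ vanishes on $A\setminus W$, so $\alpha|_A$ is the image of a class in $H^m_c(A\cap W)$. The restriction $H^m_c(W)\to H^m_c(A\cap W)$ is onto, because $H^{m+1}_c(W\setminus A)=0$. Hence $\alpha|_A$ lies in the image of the composition
\[H^m_c(W)\to H^m_c(U)\to H^m_c(A).\]
The first map is zero, which is a contradiction. This proves the first equality. The second is Theorem \ref{thm:cohomology}, and $\dim M=\dim_\bbz M$ by Lemma \ref{lem:finite}.

Now suppose that $G$ is torsion-free. Then $G$ acts freely on the simplices of $K$. So the oriented chain complex of $(K,\cB)$ gives a finite resolution of $\Delta$ by finitely generated projective modules. It follows, as in \cite[Proposition VIII.6.7]{Bro82}, that $\cd(G,\bbp)$ is the top degree in which $H^*(G,\bbp;\bbz G)$ is non-zero. Hence $\dim M=\cd(G,\bbp)-1$.
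\end{proof}

\section{Covers around saturated sets}
\label{sec:covers}

For the rest of the paper $n=\dim M$. The goal of this section is to describe the part of $X$ which lies far from a saturated set. All constants will be independent of that set.

\subsection{Standard positions}
\label{subsec:standard}

The following lemma plays the role that the finite list of standard positions plays in \cite{Hau19}.

\begin{lemma}
\label{lem:chart}
Let $a$ be a vertex, let $F\subseteq\overline X$ be closed with $\dim(F\cap M)\leq k$, where $k\geq 0$, and let $t>0$. Then there are an integer $t'\geq t$ and $k+1$ families of sets covering $F\cap V$ such that:
\begin{enumerate}
\item $(x|y)_a<t'$ whenever $x$ and $y$ lie in distinct members of one family;
\item $(x|y)_a\geq t$ whenever $x$ and $y$ lie in the same member and are both more than $t'$ from $a$.
\end{enumerate}
If $F$ is $\overline X$, or is the closure of $\hB(a,J)$ for a fixed $J$, then $t'$ can be chosen independently of the thick vertex $a$.
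\end{lemma}

\begin{proof}
Since $V$ is countable, $\dim F\leq k$. By Ostrand's theorem \cite{Ost65}, $F$ is covered by $k+1$ finite families, each consisting of pairwise disjoint closed sets of diameter as small as we like. Taking the diameter small gives (2) for all large $t'$. Gromov products between vertices of two disjoint closed sets are bounded, which gives (1) for all large $t'$. For the last statement, apply this to one thick vertex in each orbit and translate.
\end{proof}

\subsection{A key lemma}
\label{subsec:key}

\begin{lemma}
\label{lem:key}
For every $r$ there is an integer $H=H(r)>r$ such that for every saturated set $Z$ and every $L\geq H$, the shell
\[\{\,x\in V\mid H\leq d(x,Z)\leq L\,\}\]
has an $(n,r,2L)$-cover.
\end{lemma}

\begin{proof}
Let $\varphi(t)$ be the number $t'$ given by Lemma \ref{lem:chart} for $F=\overline X$, $k=n$, and all thick vertices. Set
\[D=C+2\delta,\qquad t_1=2D,\qquad t_{i+1}=\varphi(t_i)+3D,\qquad c=2\varphi(t_N).\]
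Let $H\geq c$ be an integer. We first show that the level set $\Sigma=\{x\mid d(x,Z)=H\}$ has an $(n,2H-c,2H)$-cover.

Color the thick vertices with colors $1,\dots,N$ so that distinct vertices of the same color are more than $C$ apart. Let $\Sigma_i$ be the set of $x\in\Sigma$ for which $\pi x$ has color $i$. By Lemma \ref{lem:satproj} the sets $\Sigma_i$ cover $\Sigma$. If $x,y\in\Sigma$ have the same projection $a$, then $d(x,y)=2H-2(x|y)_a$. If $x,y\in\Sigma_i$ have different projections, then $d(x,y)>2H$ by Lemma \ref{lem:proj}. Applying Lemma \ref{lem:chart} with $t=t_i$ at each vertex of color $i$, we obtain an $(n,r_i,s_i)$-cover of $\Sigma_i$, where
\[r_i=2H-2\varphi(t_i),\qquad s_i=2H-2t_i.\]

To merge these covers we use the fact that $\Sigma$ is nearly ultrametric. Let $x,y,z\in\Sigma$ with $d(x,y)\leq2H$ and $d(y,z)\leq2H$. By Lemma \ref{lem:proj}, both $\pi x$ and $\pi z$ are within $C$ of $a=\pi y$. So $d(y,a)=H$, while $d(x,a)$ and $d(z,a)$ are at most $H+C$. Now \eqref{eq:four} gives
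\[d(x,z)\leq\max\{d(x,y),d(y,z)\}+D.\]
Consequently, if $s+4D\leq2H$, then a chain in $\Sigma$ with $j\leq5$ steps of length at most $s$ has endpoints at most $s+(j-1)D$ apart.

We prove by downward induction on $i$ that $\Sigma_i\cup\dots\cup\Sigma_N$ has an $(n,r_N,s_i+4D)$-cover. This is clear for $i=N$. Suppose it is known for $i+1$. Let $\cU$ be one of the families of that cover, and let $\cV$ be the family with the same index in the cover of $\Sigma_i$. If a member of $\cU$ were within $r_N$ of two members of $\cV$, those two would be joined by a chain of three steps of length at most $s_{i+1}+4D$. They would then be within $s_{i+1}+6D=r_i$ of each other, which is impossible. So we may absorb $\cU$ into $\cV$ at scale $r_N$. Two points of a resulting set are joined by a chain of at most five steps of length at most $s_i$, so the set has diameter at most $s_i+4D$. This completes the induction. Since $r_N=2H-c$ and $s_1+4D=2H$, we have the desired cover of $\Sigma$.

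Now choose $H\geq c$ with $H>r$ and $2H-c\geq r+C$. For $x$ in the shell, let $x'\in\Sigma$ be the vertex at distance $H$ from $Z$ on a geodesic $[x,\pi x]$. This is a nearest point to $x$ in $N_H(Z)$. Since $H\geq4\delta$, Lemmas \ref{lem:exhaust} and \ref{lem:proj} give $d(x',y')\leq d(x,y)+C$. Pull back the cover of $\Sigma$ along $x\mapsto x'$. The resulting families are $r$-disjoint, and their members have diameter at most $2H+2(L-H)=2L$.
\end{proof}

\subsection{Points beyond a shell}
\label{subsec:beyond}

A point at bounded relative distance from $Z$ can be very far from $Z$ in $X$, but only by passing through a horoball. The next lemma shows that such points fall into well separated clusters.

\begin{lemma}
\label{lem:components}
Given $J$ and $r$, set $J'=C'J+2C$. There is $L$ such that for every saturated set $Z$, each $r$-component of
\[\{\,x\in V\mid d(x,Z)>L,\ \hd(x,Z)\leq J\,\}\]
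lies in a relative ball of radius $J'$.
\end{lemma}

\begin{proof}
For a thick vertex $a$, the limit set of $\hB(a,J')$ is countable by Lemma \ref{lem:balls}. So Lemma \ref{lem:chart} applies to the closure of this ball with $k=0$ and $t=C$. It gives a single family $\cU_a$ covering the ball, and a constant $t'$ independent of $a$. Set $L=t'+r$.

Let $x_0,x_1,\dots$ be a chain in the given set with steps of length at most $r$, and let $a=\pi x_0$. We show by induction that $d(\pi x_i,a)\leq C$, and that $x_i$ lies in $\hB(a,J')$, in the same member of $\cU_a$ as $x_0$. This holds for $i=0$ by Lemma \ref{lem:satproj}. Suppose that it holds for $i$. Since $r\leq2L$, Lemma \ref{lem:proj} gives $d(\pi x_i,\pi x_{i+1})\leq C$. So $x_{i+1}\in\hB(a,J')$ by Lemma \ref{lem:satproj}. Next,
\[(x_i|x_{i+1})_a\geq d(a,x_i)-r>t',\]
so $x_{i+1}$ lies in the same member of $\cU_a$ as $x_i$ and $x_0$. Therefore $(x_0|x_{i+1})_a\geq C$, and Lemma \ref{lem:proj} gives $d(\pi x_{i+1},a)\leq C$.
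\end{proof}

\section{Asymptotic dimension theorem}
\label{sec:asdim}

In this section we prove Theorem \ref{thm:asdim}. Since $p\leq\asdim G$, we may assume that $p$ is finite. Set $m=\max\{n+1,p\}$.

\subsection{The upper bound}

\begin{lemma}
\label{lem:layer}
For fixed $q$, the sets $G\cap(Z_{i+q}\setminus Z_i)$ have asymptotic dimension at most $m$, uniformly in $i$.
\end{lemma}

\begin{proof}
Let $Y$ be one of these sets. Given $r$, put
\[r'=(2m+3)r,\qquad H=H(r'),\qquad J=(4\delta+1)(H+q).\]
If $i<H$, then $Y\subseteq\hB(1,J)$ by \eqref{eq:layers}, and Lemma \ref{lem:balls} provides the required cover.

Suppose that $i\geq H$, and let $Z=Z_{i-H}$. By \eqref{eq:layers} every $x\in Y$ satisfies $d(x,Z)>H$ and $\hd(x,Z)\leq J$. Take $L\geq H$ as in Lemma \ref{lem:components} for $J$ and $r'$, and let $Y_0=Y\cap N_L(Z)$. By Lemma \ref{lem:key}, the set $Y_0$ has an $(n,r',2L)$-cover, and $n\leq m-1$. Each $r'$-component of $Y\setminus Y_0$ lies in a relative ball of radius $J'$. By Lemma \ref{lem:balls} it has an $(m,2L+4r,t)$-cover, with $t$ independent of the component and of $i$. Lemma \ref{lem:glue} now gives an $(m,r,s)$-cover of $Y$ with $s$ independent of $i$.
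\end{proof}

\begin{proposition}
\label{prop:upper}
We have $\asdim G\leq\max\{n+1,p\}$.
\end{proposition}

\begin{proof}
Given $r$, put $r'=(2m+3)r$, $H=H(r')$, and $q=H+r'$. For $k\geq0$ define the wall
\[W_k=\{\,x\in G\mid H\leq d(x,Z_{kq})\leq q\,\}.\]
By \eqref{eq:layers} we have $W_k\subseteq Z_{(k+1)q}$. Since $H>r'$, the walls form an $r'$-disjoint family. So by Lemma \ref{lem:key} their union $Y_0$ has an $(n,r',2q)$-cover.

Let $Y'$ be an $r'$-component of $G\setminus Y_0$. A chain with steps of length at most $r'$ cannot jump over a wall. Thus for each $k$, either $d(x,Z_{kq})<H$ for all $x\in Y'$, or $d(x,Z_{kq})>q$ for all $x\in Y'$. The first alternative holds for large $k$, and we take the least such $k$. If $k=0$, then $Y'$ lies in $Z_q$, which is contained in a fixed relative ball. Otherwise $Y'\subseteq Z_{(k+1)q}\setminus Z_{(k-1)q}$. By Lemmas \ref{lem:balls} and \ref{lem:layer}, the sets $Y'$ have $(m,2q+4r,t)$-covers with a common $t$. By Lemma \ref{lem:glue}, the group $G$ has an $(m,r,s)$-cover for some $s$.
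\end{proof}

\subsection{The lower bound}

The following is a relative form of the inequality $\cd\Gamma\leq\asdim\Gamma$ for groups of type $FP$ \cite{Dra09}.

\begin{proposition}
\label{prop:lower}
We have $n+1\leq\max\{\asdim G,\,p+1\}$.
\end{proposition}

\begin{proof}
Let $k>\max\{\asdim G,p+1\}$. By Theorem \ref{thm:dimension} it suffices to show that $H^k(G,\bbp;\bbz G)=0$.

For $Y\subseteq G$, let $K_t(Y)$ be the complex of subsets of $Y$ of diameter at most $t$. Suppose that $Y$ has an $(\ell,t,s)$-cover. Let $\mathcal N$ be the complex whose vertices are the non-empty members of this cover, and in which some members span a simplex if they all meet a common set of diameter at most $t$. Then $\dim\mathcal N\leq\ell$. Choosing a member containing each point, and a point in each member, gives finite-to-one simplicial maps
\[K_t(Y)\to\mathcal N\to K_{t+2s}(Y)\]
whose composition is contiguous to the inclusion. So $H^j_c(K_{t+2s}(Y))\to H^j_c(K_t(Y))$ is zero for $j>\ell$. It follows that for $j>\asdim Y$ the inverse system $H^j_c(K_t(Y))$ is \emph{pro-zero}, meaning that each term receives the zero map from some later term.

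Let $E^t_*$ be the algebraic mapping cone of the map of ordered chain complexes
\[\bigoplus_{gP}C_*(K_t(gP))\to C_*(K_t(G)),\]
where the sum is over all peripheral cosets. It is finitely generated and free over $\bbz G$ in each degree. Write $H^k(E^t)$ for the cohomology of $\Hom_G(E^t_*,\bbz G)$. There are compatible exact sequences
\[\bigoplus_{gP}H_c^{k-1}(K_t(gP))\to H^k(E^t)\to H^k_c(K_t(G)).\]
Both outer systems are pro-zero, since the cosets fall into finitely many orbits. Hence so is the middle one.

The union $E_*=\bigcup_tE^t_*$ is a complex of free modules whose homology is $\Delta$, concentrated in degree $1$. So there is a chain homotopy equivalence $f\colon F_*\to E_*$, where $F_*$ is the complex from the proof of Theorem \ref{thm:cohomology}. Each $F_j$ is finitely generated, so there is $t$ such that $f(F_j)\subseteq E^t_j$ for $j\leq k+1$. The isomorphism $f^*\colon H^k(E)\to H^k(G,\bbp;\bbz G)$ then factors through $H^k(E^{t'})\to H^k(E^t)$ for every $t'\geq t$. For large $t'$ this map is zero.
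\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asdim}]
By Proposition \ref{prop:upper} we have $p\leq\asdim G\leq\max\{n+1,p\}$. This gives the conclusion when $p\geq n$. If $p<n$, then $p+1<n+1$, so Proposition \ref{prop:lower} gives $\asdim G\geq n+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cd}]
The first statement follows from Theorem \ref{thm:dimension} and Proposition \ref{prop:upper}. For the second, we use the inequality $\cd\Gamma\leq\asdim\Gamma$ for groups of type $FP$ \cite{Dra09}. It gives $\cd P\leq p<\cd G$ for every $P\in\bbp$. The long exact sequence of the pair \cite{BE78} then shows that $\cd(G,\bbp)=\cd G$, so $\asdim G\leq\cd G$. The modules $\Delta$ and $\bigoplus_P\bbz[G/P]$ have type $FP$, and hence so does their quotient $\bbz$. Thus $G$ has type $FP$, and $\cd G\leq\asdim G$.
\end{proof}

\begin{thebibliography}{CDP90}

\bibitem[BM91]{BM91} M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

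\bibitem[BE78]{BE78} R.~Bieri and B.~Eckmann, \emph{Relative homology and Poincar\'e duality for group pairs}, J. Pure Appl. Algebra \textbf{13} (1978), 277--319.

\bibitem[Bow98]{Bow98} B.~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. \textbf{180} (1998), 145--186.

\bibitem[Bow12]{Bow12} B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[BH99]{BH99} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bro82]{Bro82} K.~S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem[BL08]{BL08} S.~Buyalo and N.~Lebedeva, \emph{Dimensions of locally and asymptotically self-similar spaces}, St. Petersburg Math. J. \textbf{19} (2008), 45--65.

\bibitem[CDP90]{CDP90} M.~Coornaert, T.~Delzant, and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

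\bibitem[Dah03]{Dah03} F.~Dahmani, \emph{Classifying spaces and boundaries for relatively hyperbolic groups}, Proc. London Math. Soc. \textbf{86} (2003), 666--684.

\bibitem[Dra01]{Dra01} A.~Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, Topology Atlas Invited Contributions \textbf{6} (2001).

\bibitem[Dra08]{Dra08} A.~Dranishnikov, \emph{On asymptotic dimension of amalgamated products and right-angled Coxeter groups}, Algebr. Geom. Topol. \textbf{8} (2008), 1281--1293.

\bibitem[Dra09]{Dra09} A.~Dranishnikov, \emph{Cohomological approach to asymptotic dimension}, Geom. Dedicata \textbf{141} (2009), 59--86.

\bibitem[GO07]{GO07} R.~Geoghegan and P.~Ontaneda, \emph{Boundaries of cocompact proper CAT(0) spaces}, Topology \textbf{46} (2007), 129--137.

\bibitem[GM08]{GM08} D.~Groves and J.~F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008), 317--429.

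\bibitem[Gur05]{Gur05} D.~P. Guralnik, \emph{Ends of cusp-uniform groups of locally connected continua. I}, Internat. J. Algebra Comput. \textbf{15} (2005), 765--798.

\bibitem[Hau19]{Hau19} M.~Haulmark, \emph{Local cut points and splittings of relatively hyperbolic groups}, Algebr. Geom. Topol. \textbf{19} (2019), 2795--2836.

\bibitem[Kap09]{Kap09} M.~Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. \textbf{18} (2009), 2017--2054.

\bibitem[MS13]{MS13} J.~M. Mackay and A.~Sisto, \emph{Embedding relatively hyperbolic groups in products of trees}, Algebr. Geom. Topol. \textbf{13} (2013), 2261--2282.

\bibitem[MW20]{MW20} J.~F. Manning and O.~H. Wang, \emph{Cohomology and the Bowditch boundary}, Michigan Math. J. \textbf{69} (2020), 633--669.

\bibitem[MP19]{MP19} E.~Mart\'inez-Pedroza and P.~Przytycki, \emph{Dismantlable classifying space for the family of parabolic subgroups of a relatively hyperbolic group}, J. Inst. Math. Jussieu \textbf{18} (2019), 329--345.

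\bibitem[Osi05]{Osi05} D.~Osin, \emph{Asymptotic dimension of relatively hyperbolic groups}, Int. Math. Res. Not. (2005), no.~35, 2143--2161.

\bibitem[Ost65]{Ost65} P.~A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem[Pat25]{Pat25} H.~Patil, \emph{Relative cohomological dimension of a relatively hyperbolic pair}, arXiv:2505.04349.

\bibitem[Roe91]{Roe91} J.~Roe, \emph{Hyperbolic metric spaces and the exotic cohomology Novikov conjecture}, $K$-Theory \textbf{4} (1991), 501--512.

\bibitem[Spa66]{Spa66} E.~H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
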